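\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[3]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\D{{\mathcal D}}
\newcommand\F{{\mathcal F}}
\newcommand\LL{{\mathcal L}}
\newcommand\HH{{\mathcal H}}
\newcommand\MM{{\mathcal M}}
\newcommand\OO{{\mathcal O}}
\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\NN{{\mathbb N}}
\newcommand\PP{{\mathbb P}}
\newcommand\Aa{{\mathbb A}}
\newcommand\UU{{\mathbb U}}
\newcommand\VV{{\mathbb V}}
\newcommand\WW{{\mathbb W}}
\newcommand\p{{\mathfrak p}}

\title{The classification of exceptional Meixner and Laguerre orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

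\begin{document}
\maketitle

\begin{abstract}
We determine all polynomial systems which miss only finitely many degrees, are eigenfunctions of a second order difference operator, and are orthogonal and complete with respect to some positive measure on the real line. Up to a change of variable and a common factor, they are Dur\'an's Casorati determinants of Meixner or Charlier polynomials with admissible parameters, where the Meixner parameter $c$ may be a negative integer. The measure is unique up to a constant. We prove the same classification for exceptional Laguerre polynomials. We also show, without any orthogonality, that every second order difference operator with eigenpolynomials of all but finitely many degrees comes from a Charlier, Meixner or Hahn operator by Darboux transforms. This is the discrete version of the G\'omez-Ullate--Kamran--Milson conjecture.
\end{abstract}

\section{Introduction}
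In \cite{Dme}, Dur\'an attached to each pair $\F=(F_1,F_2)$ of finite sets of positive integers a family of Casorati determinants of Meixner polynomials and a family of Wronskian type determinants of Laguerre polynomials. His main theorems say that, under an admissibility condition, these are exceptional orthogonal polynomials. Our aim is to turn those theorems into a classification: we show that, once negative integer parameters are allowed, there are no other exceptional Meixner or Laguerre polynomials.

Exceptional polynomials \cite{GKM0} are complete orthogonal systems of eigenfunctions of a second order operator in which some degrees are absent. The gaps put them outside the classical theorems of Bochner, for differential operators, and Lancaster \cite{La}, for difference operators. As in \cite{GGM}, we take the number of gaps to be finite, and possibly zero. We write $Sp(x)=p(x+1)$.

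\begin{definition}\label{dexc}
Let $T$ be a difference operator
\begin{equation}\label{T}
T=A(x)S+B(x)+C(x)S^{-1},\qquad AC\ne0,
\end{equation}
or a second order differential operator, with rational coefficients. We call $T$ \emph{exceptional} if it has an eigenpolynomial $p_n$ of degree $n$ for each $n$ in a set $\sigma\subset\NN$ with finite complement. We call $(p_n)_{n\in\sigma}$ an \emph{exceptional orthogonal system} if, in addition, $T$ and the $p_n$ are real and the $p_n$ form an orthogonal basis of $L^2(\mu)$, for some positive measure $\mu$ on $\RR$ with finite moments.
\end{definition}

Nothing else is assumed about $\mu$. It need not be discrete, or absolutely continuous, or satisfy a Pearson equation. By a \emph{normalization} we mean a change $T\to\gamma T+\gamma'$, $\gamma\ne0$, together with a rescaling of each $p_n$ and an affine change of variable. For difference operators the change of variable must be $x\to\pm x+x_0$.

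Let us recall what is known. For differential operators, Garc\'ia-Ferrero, G\'omez-Ullate and Milson \cite{GGM} proved that every exceptional operator comes from a classical one by finitely many Darboux transforms, as had been conjectured in \cite{GKM}. That theorem does not say which families result, nor which of them are orthogonal. In the Jacobi case the list of operators was worked out in \cite{GGJ}, and at integer parameters it contains families with arbitrarily many continuous parameters. In the Laguerre case, Bonneux and Kuijlaars \cite{BK} reduced all Wronskians of the four standard kinds of eigenfunctions to the determinants of \cite{Dme}. Dur\'an and P\'erez \cite{DP} proved that, for $\alpha\ne-1,-2,\dots$, admissibility is necessary for the regularity of the particular Laguerre weight of \cite{Dme}. Dur\'an \cite{Dnew} later found exceptional Meixner and Laguerre families with negative integer parameters. For difference operators there are many constructions \cite{Dch,Dme,Dha,Dnew}, and the discrete version of the conjecture is stated in the introduction of \cite{Dme}. We know of no earlier proof of it, and of no classification.

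The paper is organized as follows. Section 2 collects some facts on difference operators and studies the following form of the admissibility condition. Write $k_i$ for the number of elements of $F_i$, which may be empty, and put $k=k_1+k_2$ and
\begin{equation}\label{hn}
\p(\lambda)=\prod_{f\in F_1}(\lambda-f)\prod_{f\in F_2}(\lambda+c+f),\qquad
h_n(c)=\frac{\Gamma(n+c)\,\p(n)}{n!},\quad n\in\NN\setminus F_1 .
\end{equation}
We regard $h_n$ as a meromorphic function of $c$, with its removable singularities removed.

\begin{definition}\label{dadm}
A real number $c$ and the pair $\F$ are \emph{admissible} if $h_n(c)$ is finite and positive for all $n\in\NN\setminus F_1$.
\end{definition}

For $c\ne0,-1,-2,\dots$ this is the condition of \cite{Dme}. It can also hold at negative integers, for instance for $c=-1$ and $F_1=F_2=\{1\}$.

In Section 3 we show that an exceptional difference operator is of Charlier, Meixner or Hahn type, according to the growth of its coefficients. For the first two types its eigenpolynomials of large degree are Casorati determinants, up to a common factor (Theorem \ref{thstr}). Together with the Appendix, which treats the Hahn type, this proves the discrete conjecture (Theorem \ref{thboch}):
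\begin{quote}\itshape
Every exceptional difference operator is obtained from a Charlier, Meixner or Hahn operator by finitely many Darboux transforms.
\end{quote}

Section 4 contains our main result (Theorem \ref{thmain}). Let $m_n^{a,c;\F}$, $n\in\sigma_\F$, be the polynomials of \cite{Dme}, whose definition is recalled in Section 3.
\begin{quote}\itshape
After a normalization, every exceptional orthogonal system of a difference operator consists of the polynomials $r\,m_n^{a,c;\F}$, $n\in\sigma_\F$, where $r$ is a rational function, $0<a<1$, and $c$ and $\F$ are admissible, or of their Charlier analogues. Its measure is unique up to a constant.
\end{quote}

In Sections 5 and 6 we prove the corresponding results for differential operators whose leading coefficient is a polynomial of degree one (Theorems \ref{thstrl} and \ref{thmainl}). In particular, integer parameters produce no extra continuous parameters in the Meixner and Laguerre cases.

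The sufficiency of admissibility is due to Dur\'an \cite{Dch,Dme,Dnew}. We include a short proof because it covers all real $c$ at once. Some of our tools are also borrowed. The right ideal of operators which map all polynomials into a given subspace comes from Cannings and Holland \cite{CH} and Berest and Wilson \cite{BW}; Kasman and Milson \cite{KM} relate that circle of ideas to exceptional Hermite polynomials. Producing intertwining operators from the map $L\mapsto TL-LT_0$ is a familiar method for Calogero--Moser operators, see \cite{BC}. Lemma \ref{ldar} is the difference analogue of an argument in \cite{Ob,GGM}.

We do not consider nonuniform lattices. As in \cite{GGM}, we do not claim the bound on the number of Darboux steps proposed in \cite{GKM}. Finite orthogonal families, such as the exceptional Krawtchouk and Hahn polynomials, enter only through their operators, in Theorem \ref{thboch}.

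\section{Preliminaries}
We write $\NN=\{0,1,\dots\}$, $\PP=\CC[x]$, $p^\pm(x)=p(x\pm1)$, $\Delta=S-1$ and $\nabla=1-S^{-1}$. An \emph{ideal} of $\PP$ always means a set $q\PP$ with $q\neq0$. The degree of a rational function is that of its numerator minus that of its denominator. We use the standard fact that a positive measure $\mu$ with $\int e^{\epsilon|x|}d\mu<\infty$ for some $\epsilon>0$ is determined by its moments, and that $\PP$ is dense in $L^2(\mu)$.

Let $\D$ be the ring of finite sums $L=\sum_j l_j(x)S^j$ with rational coefficients, and let $\D_0$ be the subring with polynomial coefficients. The \emph{shifts} of $L$ are the $j$ with $l_j\ne0$, and its \emph{order} is the largest shift minus the smallest. The extreme shifts add under products, so $\D$ has no zero divisors. There is division with remainder with respect to the order.

The \emph{degree} of $L$ is $\max_j\deg l_j$. If it is at most $d$, then $L=x^dl(S)+(\text{degree}<d)$ for a Laurent polynomial $l$. We call $x^dl(z)$ the \emph{symbol} of $L$. Symbols multiply as if $x$ and $z$ commuted.

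\begin{lemma}\label{lbas}
Let $L\in\D$ be nonzero and of order $k$.
\begin{enumerate}
\item The solutions of $L\phi=0$ on the large integers, identified when they eventually agree, form a space of dimension $k$.
\item $L\PP\subset\PP$ if and only if $L\in\D_0$. There is always a polynomial $q\ne0$ such that the operator $Lq$ belongs to $\D_0$.
\item There are an integer $w$, the \emph{weight} of $L$, and a polynomial $I\ne0$ such that $Lp=I(n)x^{n+w}+O(x^{n+w-1})$ at infinity for every monic $p$ of degree $n$. Moreover $\deg L\le w+k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A solution is determined by $k$ consecutive values, which are arbitrary.

(2) Suppose that some coefficient has a pole at $\xi$, and let $l_i$ be one with a pole of maximal order there. Take $p\in\PP$ with $p(\xi+j)=\delta_{ij}$ for all shifts $j$. Then $Lp$ has a pole at $\xi$. For the second claim, take $q$ such that each $q(x+j)$ is a multiple of the denominator of $l_j$.

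(3) Write $L=\sum_{i=0}^kc_i\Delta^iS^{j_0}$ and put $w=\max_i(\deg c_i-i)$. Then $I(n)$ is a nontrivial linear combination of the polynomials $n(n-1)\cdots(n-i+1)$.
\end{proof}

\begin{definition}
Let $T_0$ be of the form (\ref{T}). If $T_0=G'G+\lambda$, where $G,G'\in\D$ have order one and $\lambda\in\CC$, then $T_1=GG'+\lambda$ is a \emph{Darboux transform} of $T_0$. The transform carries an eigenfunction $\phi$ to $G\phi$.
\end{definition}

\begin{lemma}\label{ldar}
Let $T,T_0$ be of the form (\ref{T}), and let $TL=LT_0$ with $0\ne L\in\D$. Then there are successive Darboux transforms $T_1,\dots,T_m$ of $T_0$, with factors $G_1,\dots,G_m$, such that
$$
T=(rS^j)T_m(rS^j)^{-1},\qquad L=rS^jG_m\cdots G_1\,\pi(T_0),
$$
for a rational function $r$, an integer $j$ and a polynomial $\pi$.
\end{lemma}

\begin{proof}
We use induction on the order of $L$, order zero being trivial. If the order is positive, $T_0$ acts on the space of solutions in Lemma \ref{lbas}(1) and has there an eigenvector $\phi$, with eigenvalue $\lambda$. Let $G$ generate the left ideal $\D L+\D(T_0-\lambda)$. Since $G\phi=0$, the order of $G$ is $1$ or $2$. If it is $2$, then $L=L'(T_0-\lambda)$ and $TL'=L'T_0$. If it is $1$, then $T_0=G'G+\lambda$, $L=L'G$ and $TL'=L'(GG'+\lambda)$. In both cases $L'$ has lower order.
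\end{proof}

\subsection{Admissibility}
Consider the rational function
\begin{equation}\label{Z}
Z_\F(c)=\frac{\prod_{f\in F_1}(c)_f\,\prod_{g\in F_2}(c)_g\,\prod_{f\in F_1,\,g\in F_2}(c+f+g)}{\prod_{j=0}^{k-1}(c)_j}.
\end{equation}

\begin{lemma}\label{ladm}
If $c$ and $\F$ are admissible, then $c+k>0$, and $Z_\F$ is finite and nonzero at $c$.
\end{lemma}

\begin{proof}
Both claims are clear for $c>0$. Let $c<0$ be a noninteger, so that the claim on $Z_\F$ is again clear, and put $N=\lceil-c\rceil$. For $0\le n\le N$ the sign of $\Gamma(n+c)$ is $(-1)^{N-n}$. Hence $(-1)^{N-n}\p(n)\ge0$, with strict inequality for $n=0$. Thus $(\Delta^N\p)(0)>0$, and $k=\deg\p\ge N>-c$.

Now let $c=-N$ with $N\in\NN$. If $n\le N$ and $n\notin F_1$, then $h_n(c)$ is finite only if $N-n\in F_2$. So $\{0,\dots,N\}\subset F_1\cup(N-F_2)$, and counting gives
$$
k-N-1=|\{f\in F_1:f>N\}|+|\{g\in F_2:g>N\}|+|\{(f,g)\in F_1\times F_2:f+g=N\}|.
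$$
In particular $c+k\ge1$. The two sides are the orders of vanishing at $-N$ of the denominator and the numerator of (\ref{Z}).
\end{proof}

\subsection{Meixner, Charlier, Hahn and Laguerre polynomials}\label{sclas}
The following facts are in \cite[Ch.~9]{KLS}. We use the normalizations of \cite{Dch,Dme}, and the parameters may be complex.

For $a\ne0,1$ the Meixner polynomials and operator are
$$
m_n^{a,c}(x)=\frac{a^n}{(1-a)^n}\sum_{j=0}^na^{-j}\binom xj\binom{-x-c}{n-j},\qquad
D_{a,c}=\frac{a(x+c)\Delta-x\nabla}{a-1}.
$$
The leading coefficient of $m_n^{a,c}$ is $1/n!$, and $m_n^{a,c}(0)=(a/(a-1))^n(c)_n/n!$. We have
\begin{equation}\label{eig}
D_{a,c}\,m_n^{a,c}=n\,m_n^{a,c},\qquad D_{a,c}(a^{-x}m_n^{1/a,c})=-(c+n)\,a^{-x}m_n^{1/a,c},
\end{equation}
the second because $a^xD_{a,c}a^{-x}=-D_{1/a,c}-c$. For $0<a<1$ and $c>0$ the $m_n^{a,c}$ are orthogonal on $\NN$, with weight and squared norms
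$$
w_c(x)=\frac{a^x\Gamma(x+c)}{x!},\qquad \nu_n=\frac{a^n\Gamma(n+c)}{n!\,(1-a)^{2n+c}}.
$$

For $a\ne0$ the Charlier polynomial $c_n^a$ has leading coefficient $1/n!$, value $(-a)^n/n!$ at $0$, and eigenvalue $n$ for $D_a=-a\Delta+x\nabla$. For $a>0$ the weight is $a^x/x!$ and the squared norms are $a^ne^a/n!$.

A Hahn operator is $A_0\Delta-C_0\nabla+\text{const}$, with $A_0,C_0$ monic quadratic polynomials. After a translation, $A_0=(x+\alpha+1)(x-N)$ and $C_0=x(x-\beta-N-1)$. For all large $n$ it has a monic eigenpolynomial $t_n$ of degree $n$, and
\begin{equation}\label{ttrr}
xt_n=t_{n+1}+b_nt_n+c_nt_{n-1},\qquad c_n\ne0.
\end{equation}
Indeed, the formulas of \cite[\S9.5]{KLS} for the monic polynomials are rational in $\alpha,\beta,N$, are regular at any given parameters once $n$ is large, and give $c_n\sim-n^2/16$.

For the Laguerre polynomials $L_n^\alpha$ we always put $c=\alpha+1$ and $\partial=d/dx$. The operator $D_\alpha=-x\partial^2-(c-x)\partial$ has the eigenfunctions $L_n^\alpha(x)$ and $e^xL_n^\alpha(-x)$, with eigenvalues $n$ and $-(c+n)$. We have $L_n^\alpha(0)=(c)_n/n!$. For $c>0$ the weight is $x^\alpha e^{-x}$, $x>0$, and the squared norms are $\Gamma(n+c)/n!$.

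\section{Polynomials which are eigenfunctions of second order difference operators}
We first recall the construction of \cite{Dme}. Define an operator $\LL_\F=\sum_{j=0}^kl_jS^j\in\D_0$ by
\begin{equation}\label{defL}
\LL_\F u(x)=\det\begin{pmatrix}
u(x+j)\\[2pt]
\big[m_f^{a,c}(x+j)\big]_{f\in F_1}\\[2pt]
\big[a^{-j}m_f^{1/a,c}(x+j)\big]_{f\in F_2}
\end{pmatrix}_{j=0,\dots,k},
\end{equation}
where $j$ labels the columns and each bracket stands for one row for each $f$. Let $\Omega(x)$ be the minor obtained by deleting the first row and the last column. Then
\begin{equation}\label{ext}
l_k=(-1)^k\Omega,\qquad l_0=a^{-k_2}\Omega^+ .
\end{equation}
The kernel $K_\F$ of $\LL_\F$ is spanned by the $k$ functions $m_f^{a,c}$, $f\in F_1$, and $a^{-x}m_f^{1/a,c}$, $f\in F_2$. We put
$$
P_n=\LL_\F\,m_n^{a,c},\quad n\in\NN\setminus F_1,\qquad \Aa=\LL_\F\PP=\operatorname{span}\{P_n\}.
$$
In the notation of \cite{Dme}, $P_n=m_{n+u_\F}^{a,c;\F}$ and $\sigma_\F=u_\F+(\NN\setminus F_1)$, where $u_\F=\sum_{F_1}f+\sum_{F_2}f-\binom{k_1+1}2-\binom{k_2}2$. By \cite[Section 3]{Dme}, $\deg\Omega=u_\F+k_1$ and $\deg P_n=n+u_\F$. Their leading coefficients are nonzero constants times powers of $a$ and $a-1$, and do not depend on $c$. All their coefficients lie in $\CC[c,a^{\pm1},(a-1)^{-1}]$, so these facts hold for every complex $c$ and $a\ne0,1$.

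The Charlier analogue \cite{Dch} is obtained by taking $F_2=\emptyset$ and replacing $m_n^{a,c}$ by $c_n^a$.

Now let $T$ be any exceptional difference operator. Write
$$
T=C\Delta\nabla+(A-C)\Delta+E,\qquad E=A+B+C .
$$
For every constant $\gamma$ the nonzero operator $T-\gamma$ has eigenpolynomials of all large degrees, so its weight is $0$. Hence $\deg C\le2$, $\deg(A-C)\le1$ and $\deg E\le0$. The eigenvalue of any eigenpolynomial of degree $n$ is
\begin{equation}\label{lam}
\lambda(n)=C_2\,n(n-1)+(A_1-C_1)\,n+E(\infty),
\end{equation}
where $A_i,C_i$ $(i=1,2)$ are the coefficients of $x^i$ at infinity. Since $T-E(\infty)$ has weight $0$, the polynomial $\lambda$ is not constant. In particular, an eigenpolynomial of large degree is unique up to a constant.

We say that $T$ is of \emph{Hahn type} if $A_2=C_2\ne0$. Otherwise $T$ has degree one and symbol $xh(z)$, where
\begin{equation}\label{h}
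h(z)=A_1(z-1)+C_1(z^{-1}-1),\qquad A_1\ne C_1 .
\end{equation}
We then say that $T$ is of \emph{Meixner type} if $A_1C_1\ne0$, and of \emph{Charlier type} if $A_1C_1=0$.

\begin{lemma}\label{lid}
The $T$-invariant space $\UU=\{p\in\PP:T^ip\in\PP\text{ for all }i\ge0\}$ contains an ideal.
\end{lemma}

\begin{proof}
The spaces $\UU_N=\{p\in\PP:T^ip\in\PP,\ i\le N\}$ decrease and contain all the $p_n$, whose span has finite codimension. So $\UU=\UU_N$ for some $N$, and Lemma \ref{lbas}(2) applies.
\end{proof}

\begin{theorem}\label{thstr}
Let $T$ be of Meixner type, and let $\WW\subset\PP$ be a $T$-invariant subspace which contains an ideal $q\PP$. After a normalization, there are $a\ne0,1$ with $|a|\le1$, $c\in\CC$, a pair $\F$ and a rational function $r$ such that
$$
T\,r\LL_\F=r\LL_\F\,D_{a,c},\qquad q\PP\subset r\Aa\subset\WW .
$$
If $T$ is real and $\WW$ is closed under conjugation, then $a$, $c$, $r$ and the normalization can be taken real. The same holds for the Charlier type, with $D_a$, $a\ne0$, and $F_2=\emptyset$.
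\end{theorem}

\begin{proof}
After the change $x\to-x$, if needed, we have $|A_1|\le|C_1|$. Consider
$$
\HH=\{M\in\D:M\PP\subset\WW\}\subset\D_0 .
$$
It contains $q$, and it satisfies $T\HH\subset\HH$ and $\HH\D_0\subset\HH$. We proceed in four steps.

\medskip\noindent\textit{First step. An intertwining operator.}
Let $d$ be the least degree of a nonzero element of $\HH$. The symbols of the elements of degree at most $d$, divided by $x^d$, form an ideal of $\CC[z,z^{-1}]$. Let $l$ generate it, and let $L\in\HH$ have symbol $x^dl(z)$. Multiplying on the right by a power of $S$, we may assume that the extreme shifts of $L$ are $0$ and $k$. By the minimality of $d$, every element of $\HH$ of degree at most $d$ has the form $Lg(S)$, with $g$ a Laurent polynomial.

The operator $TL-Lxh(S)$ belongs to $\HH$. Its degree is at most $d$, since both terms have the same symbol. Therefore
$$
TL=LT_0,\qquad T_0=xh(S)+g(S),
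$$
for some $g$. The extreme shifts of $T_0$ must be $-1$ and $1$, and the sum of its coefficients is the constant $g(1)$. So a normalization turns $T_0$ into $D_{a,c}$ with $a=A_1/C_1$, or into $D_a$ if $A_1=0$. In the real case $l$ can be chosen real. Then $L$, which is determined by its symbol, is real, and so is $T_0$.

\medskip\noindent\textit{Second step. For each $M\in\HH$ there are a Laurent polynomial $s\ne0$ and $M'\in\D_0$ with $Ms(S)=LM'$.}
This is trivial for $M=0$. If $M$ has degree $e\ge d$ and symbol $x^em(z)$, then $Ml(S)-Lx^{e-d}m(S)$ is an element of $\HH$ of lower degree, and we use induction. In particular
\begin{equation}\label{qs}
q\,s(S)=LM'.
\end{equation}
Since $s(S)$ maps $\PP$ onto $\PP$, we get $q\PP\subset L\PP\subset\WW$.

\medskip\noindent\textit{Third step. The kernel of $L$.}
Let $\mathcal E=\bigoplus_{z\ne0}z^x\PP$, a space of functions on $\ZZ$, and let $K$ be the kernel of $L$ in $\mathcal E$. Let $k'$ be the order of $M'$ in (\ref{qs}). The kernel of $s(S)$ in $\mathcal E$ has dimension equal to the order of $s(S)$, which is $k+k'$. The operator $M'$ maps it into $K$, with a kernel of dimension at most $k'$. Hence $\dim K\ge k$, and so $\dim K=k$.

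Operators in $\D_0$ preserve each $z^x\PP$. Thus $K$ is the sum of the spaces $K_z=K\cap z^x\PP$, and these are $T_0$-invariant because $LT_0=TL$. If $h(z)\ne0$, then $T_0$ raises degrees in $z^x\PP$, and so $K_z=0$. This leaves $z=1$ and $z=1/a$, or only $z=1$ for the Charlier type. By (\ref{eig}), $T_0$ is diagonalizable with simple eigenvalues on $\PP$, and also on $a^{-x}\PP$, whatever the value of $c$. Therefore $K$ is spanned by $m_f^{a,c}$, $f\in F_1$, and $a^{-x}m_f^{1/a,c}$, $f\in F_2$, for finite sets $F_1,F_2\subset\NN$. For the Charlier type it is spanned by $c_f^a$, $f\in F_1$.

\medskip\noindent\textit{Fourth step. Identification of $L$.}
If $0\in F_1\cup F_2$, then $L$ annihilates some $z_0^x$, and so $L=L'(S-z_0)$. As $S-z_0$ maps $\PP$ onto $\PP$, we have $L'\in\HH$. Its symbol $x^dl(z)/(z-z_0)$ contradicts the choice of $l$. Hence $\F=(F_1,F_2)$ is a pair of sets of positive integers. Choose $r$ so that $L-r\LL_\F$ has no term in $S^k$. This operator annihilates $K$, so it is zero by Lemma \ref{lbas}(1).
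\end{proof}

\begin{theorem}\label{thboch}
Let $T$ be an exceptional difference operator. After a normalization, there are a Charlier, Meixner or Hahn operator $T_0$ and a nonzero $L\in\D_0$ with $TL=LT_0$. Consequently $T$ is obtained from $T_0$ by finitely many Darboux transforms, followed by conjugation by an operator $rS^j$. These operations carry the eigenpolynomials of $T_0$ of large degree to nonzero multiples of the $p_n$, and all but finitely many $p_n$ are so obtained.
\end{theorem}

\begin{proof}
The operator $L$ is given by Theorem \ref{thstr} with $\WW=\UU$, or by Theorem \ref{thhahn} for the Hahn type. Now apply Lemma \ref{ldar}. If $L$ has weight $w$, it maps the eigenpolynomial of $T_0$ of large degree $n$ to an eigenpolynomial of $T$ of degree $n+w$, that is, to a multiple of $p_{n+w}$.
\end{proof}

\section{Exceptional Meixner polynomials}
We first decide when the $P_n$ are orthogonal with respect to some positive measure. Put
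$$
\Theta=\Omega\,\Omega^+,\qquad \omega=\frac{w_{c+k}}{\Theta},\qquad H_n=a^{n-k-k_2}(1-a)^{k-c-2n}h_n(c).
$$
We write $W(p,y)=py^+-yp^+$. Every operator (\ref{T}) satisfies
\begin{equation}\label{lagr}
p\,Ty-y\,Tp=A\,W(p,y)-C\,W(p,y)^- .
\end{equation}

The operator $\LL_\F D_{a,c}$ annihilates $K_\F$, so division gives $D_\F\in\D$ with $D_\F\LL_\F=\LL_\F D_{a,c}$. Up to an additive constant this is the operator of \cite{Dme}, and $D_\F P_n=nP_n$. By (\ref{ext}), its coefficients of $S$ and $S^{-1}$ are
$$
A_\F=\frac{a(x+c+k)\,\Omega}{(a-1)\,\Omega^+},\qquad C_\F=\frac{x\,\Omega^+}{(a-1)\,\Omega},
$$
and they satisfy
\begin{equation}\label{pear}
\omega A_\F=(\omega C_\F)^+ .
\end{equation}

\begin{lemma}\label{lvar}
For all $a\ne0,1$ and $c\in\CC$ we have $\Theta\PP\subset\Aa$.
\end{lemma}

\begin{proof}
We may assume $k\ge1$. Let $g\in\PP$, and let $\phi_i\in z_i^x\PP$, $1\le i\le k$, be the above basis of $K_\F$. By variation of constants, $u=\sum_i\gamma_i\phi_i$ solves $\LL_\F u=\Theta g$ provided that
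$$
\sum_i\phi_i(x+j)\,\Delta\gamma_i(x)=(-1)^k\,\delta_{jk}\,\Omega(x+1)g(x),\qquad 1\le j\le k .
$$
The determinant of this system is $(z_1\cdots z_k)^{x+1}\Omega(x+1)$. So Cramer's rule gives a solution with $\Delta\gamma_i\in z_i^{-x}\PP$. Since $\Delta$ maps $z_i^{-x}\PP$ onto itself, we can take $\gamma_i\in z_i^{-x}\PP$, and then $u\in\PP$.
\end{proof}

We may therefore define coefficients $e_m(g)$ by
\begin{equation}\label{em}
\Theta g=\sum_{m\in\NN\setminus F_1}e_m(g)P_m,\qquad g\in\PP .
\end{equation}
They are computed by successive division by the leading coefficients of the $P_m$. Hence $e_m(g)\in\CC[c,a^{\pm1},(a-1)^{-1}]$ whenever the coefficients of $g$ lie in this ring.

The next identity does not require admissibility.

\begin{lemma}\label{lnorm}
Let $0<a<1$ and $c>0$. For every pair $\F$, $g\in\PP$ and $m\in\NN\setminus F_1$,
\begin{equation}\label{key}
e_m(g)H_m=\sum_{x=0}^\infty g(x)P_m(x)w_{c+k}(x).
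\end{equation}
\end{lemma}

\begin{proof}
Write $D=D_{a,c}$, and let $M\mapsto M^t$ be the transposition $(lS^j)^t=S^{-j}l$. Put
$$
\LL^\dagger=w_c^{-1}\LL_\F^t\,w_{c+k}=\sum_{j=0}^ka^{-j}(x-j+1)_j(x+c)_{k-j}\,S^{-j}l_j\in\D_0 .
$$
Since $(x-j+1)_j$ vanishes at $x=0,\dots,j-1$, shifting the summation index gives
\begin{equation}\label{adj}
\sum_{x\ge0}g\,(\LL_\F u)\,w_{c+k}=\sum_{x\ge0}(\LL^\dagger g)\,u\,w_c,\qquad g,u\in\PP .
\end{equation}
We claim that $N=\LL^\dagger\Theta^{-1}\LL_\F=w_c^{-1}\LL_\F^t\,\omega\,\LL_\F$ is given by
\begin{equation}\label{N}
N=(1-a)^ka^{-k-k_2}\,\p(D).
\end{equation}
We have $D^tw_c=w_cD$ and, by (\ref{pear}), $D_\F^t\omega=\omega D_\F$. Together with $D_\F\LL_\F=\LL_\F D$ and its transpose, this shows that $N$ commutes with $D$. Also $N^tw_c=w_cN$.

Let $M\ne0$ be any operator with these two properties. By the second one, its largest shift $j$ is nonnegative. By the first, the quotient of the coefficients of $S^j$ in $M$ and in $D^j$ is a periodic rational function, and hence a constant. Subtracting a multiple of $D^j$ and repeating, we see that $M$ is a polynomial in $D$.

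So $N=\pi(D)$ with $\deg\pi=k$. As $N$ annihilates $K_\F$, $\pi$ vanishes at the $k$ distinct zeros of $\p$. The coefficients of $S^k$ in $N$ and $D^k$ are $(-1)^ka^{-k_2}(x+c)_k$ and $(a/(a-1))^k(x+c)_k$. This proves (\ref{N}).

Finally, let $u=\sum_ne_n(g)m_n^{a,c}$. Then $\LL_\F u=\Theta g$, so $\LL^\dagger g=Nu$. By (\ref{adj}), the right hand side of (\ref{key}) equals $(1-a)^ka^{-k-k_2}\p(m)e_m(g)\nu_m$, which is $e_m(g)H_m$.
\end{proof}

\begin{lemma}\label{lnec}
Let $a\ne0,1$ and $c$ be real, and let $r\ne0$ be a real rational function with $r\Aa\subset\PP$. Suppose that the $rP_n$, $n\in\NN\setminus F_1$, are orthogonal with respect to a positive measure $\mu$ with finite moments and infinite support. Then $a>0$, $c$ and $\F$ are admissible, and the squared norms are proportional to $\tilde H_n=a^n(1-a)^{-2n}h_n(c)$.
\end{lemma}

\begin{proof}
Replacing $g$ by $gP_n$ in (\ref{key}) makes the right hand side symmetric in $n$ and $m$. So, for each fixed $g\in\PP$,
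\begin{equation}\label{sym}
e_m(gP_n)\tilde H_m=e_n(gP_m)\tilde H_n .
\end{equation}
After division by $\Gamma(c)$ this is an identity between rational functions of $a$ and $c$. It therefore holds for every $a\ne0,1$, as an identity between meromorphic functions of $c$.

Write $\tau_n=\int(rP_n)^2d\mu>0$. Given $n$ and $m$, let $g$ be the polynomial $\Theta P_nP_m$, formed at the given values of the parameters. By (\ref{em}) and orthogonality,
$$
e_m(gP_n)\,\tau_m=\int(r\Theta P_nP_m)^2d\mu=e_n(gP_m)\,\tau_n ,
$$
and the integral is positive. By (\ref{sym}), the function $\tilde H_m/\tilde H_n$ is regular at the given $c$, with value $\tau_m/\tau_n>0$. For large $n$, $h_n(c)$ is finite and positive. Taking $m=n+1$ gives $a>0$, and then taking $m$ arbitrary gives $0<h_m(c)<\infty$.
\end{proof}

\begin{theorem}\label{theq}
Let $0<a<1$ and $c\in\RR$. The following conditions are equivalent.
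\begin{enumerate}
\item $c$ and $\F$ are admissible.
\item $c+k>0$ and $\Omega(x)\Omega(x+1)>0$ for all $x\in\NN$.
\item The $P_n$ are orthogonal with respect to some positive measure with finite moments and infinite support.
\end{enumerate}
In that case the $P_n$ form an orthogonal basis for the measure $\omega_{a,c}^\F=\sum_{x\ge0}\omega(x)\delta_x$, with squared norms $H_n$.
\end{theorem}

\begin{proof}
(3) $\Rightarrow$ (1) is Lemma \ref{lnec}.

(1) $\Rightarrow$ (2). By Lemma \ref{ladm}, $c+k>0$, so $w=w_{c+k}$ is positive. The right hand side of (\ref{key}) is analytic for $\operatorname{Re}c>-k$. Hence (\ref{key}) holds at our $c$. Define an inner product on the real polynomials in $\Aa$ by $\langle P_n,P_m\rangle=H_n\delta_{nm}$. Then (\ref{key}) says that $\langle\Theta g,p\rangle=\sum gpw$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\Big(\sum_{x\ge0}g\,p\,w\Big)^2\le\langle p,p\rangle\sum_{x\ge0}\Theta g^2w
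\end{equation}
for real $g\in\PP$ and $p\in\Aa$. Polynomials are dense in $L^2((1+|\Theta|)w)$, so we may take for $g$ the indicator function of a point $x\in\NN$. We get
$$
p(x)^2w(x)\le\langle p,p\rangle\,\Theta(x).
$$
Thus $\Theta(x)\ge0$. If $\Theta(x)=0$, then $\LL_\F u(x)=0$ for all $u\in\PP$, so all the $l_j$ vanish at $x$, and $\Omega(x)=0$. This gives $\Theta(x-1)=0$. Descending, we reach $\Omega(0)=0$.

It remains to see that $\Omega(0)\ne0$. For $c>0$, an eigenfunction $\phi$ of $D_{a,c}$ with eigenvalue $\lambda$ satisfies $\phi(j)=\phi(0)Q_j(\lambda)$, $j\in\NN$, where $Q_j$ is a polynomial of degree $j$ with leading coefficient $((a-1)/a)^j/(c)_j$. So $\Omega(0)$ reduces to a Vandermonde determinant in the eigenvalues (\ref{eig}). This gives $\Omega(0)=\gamma Z_\F(c)$, with $\gamma\ne0$ independent of $c$. The identity extends to all $c$, and Lemma \ref{ladm} applies.

(2) $\Rightarrow$ (3). The measure $\omega_{a,c}^\F$ is positive. Put $J=\omega A_\F W(P_n,P_m)$ on $\NN$ and $J(-1)=0$. By (\ref{lagr}), (\ref{pear}) and $C_\F(0)=0$, we have $(m-n)P_nP_m\omega=\nabla J$ on $\NN$. Summing over $x$ gives the orthogonality.

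Under these conditions, (\ref{em}) and (\ref{key}) give
$$
e_m(g)\sum P_m^2\,\omega=\sum\Theta gP_m\,\omega=e_m(g)H_m .
$$
For $g=\Theta P_m$ the middle term is positive, so the squared norm is $H_m$. Finally, $\PP$ is dense in $L^2(\Theta^2\omega_{a,c}^\F)$ and $\Theta$ has no zeros in $\NN$. Hence $\Theta\PP\subset\Aa$ is dense in $L^2(\omega_{a,c}^\F)$.
\end{proof}

\begin{remark}\label{rch}
The proofs of Lemmas \ref{lvar}--\ref{lnec} and Theorem \ref{theq} apply to the Charlier determinants. There is no parameter $c$, the range $0<a<1$ becomes $a>0$, and both $w_c$ and $w_{c+k}$ become $a^x/x!$. We have $A_\F=-a\Omega/\Omega^+$, $C_\F=-x\Omega^+/\Omega$, $N=a^{-k}\p(D_a)$ and $H_n=a^{n-k}e^a\p(n)/n!$. The leading coefficient of $Q_j$ is $(-a)^{-j}$, so $\Omega(0)\ne0$ always. Admissibility means $\prod_{f\in F_1}(n-f)\ge0$ for all $n\in\NN$, as in \cite{Dch}.
\end{remark}

We turn to an arbitrary exceptional orthogonal system $(p_n)_{n\in\sigma}$ of a difference operator $T$, with measure $\mu$. The support of $\mu$ is infinite, because $L^2(\mu)$ has infinite dimension. Let $\VV\subset\UU$ be the span of the $p_n$, and fix an ideal $q\PP\subset\UU$. By Lemma \ref{lbas}(2), $Aq^+$ and $Cq^-$ are polynomials. We first show that $\mu$ must satisfy a weak Pearson equation.

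\begin{lemma}\label{lpe}
There is a real monic polynomial $G_0$, divisible by $qq^+$, such that
$$
\int(AG-CG^-)\,d\mu=0,\qquad G\in G_0\PP .
$$
\end{lemma}

\begin{proof}
The form $\beta(p,y)=\int(p\,Ty-y\,Tp)\,d\mu$ on $\UU$ vanishes on $\VV\times\VV$. Since $\UU/\VV$ has finite dimension, the $y\in\VV$ with $\beta(y,\UU)=0$ form a subspace of finite codimension in $\PP$. It contains two linearly independent elements $y_0,y_1$ of $q\PP$. For $g\in\PP$ we have $gy_i\in\UU$ and
$$
W(y_0,gy_1)-W(y_1,gy_0)=(g+g^+)\,W(y_0,y_1).
$$
Call this polynomial $G$. By (\ref{lagr}),
$$
\int(AG-CG^-)\,d\mu=\beta(y_0,gy_1)-\beta(y_1,gy_0)=0 .
$$
The map $g\mapsto g+g^+$ is onto $\PP$, and $W(y_0,y_1)$ is a nonzero multiple of $qq^+$. Take for $G_0$ any real monic polynomial divisible by it.
\end{proof}

\begin{lemma}\label{lnoh}
$T$ is not of Hahn type.
\end{lemma}

\begin{proof}
Otherwise we may assume $A_2=C_2=1$. Then $X=AG_0^2$ and $Y=C(G_0^-)^2$ are real monic polynomials of the same even degree, and
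\begin{equation}\label{XY}
\int(Xg-Yg^-)\,d\mu=0,\qquad g\in\PP .
\end{equation}
If $\mu$ has compact support, (\ref{XY}) says that $X\mu$ is the translate of $Y\mu$ by $-1$. The accumulation points of the support then form a nonempty compact set invariant under this translation, which is impossible.

Suppose that the support is unbounded. Choose $K>0$ and $R\ge3(K+1)$ such that $X>0$ and $|X-Y|\le KX/s$ for $s=|x|\ge R$. Take $g=(x+\frac12)^n$ with $n\ge3(K+1)$ odd. Using $(1-t)^n\le1/(1+nt)$ for $0\le t\le1$, we get for $s\ge R$
$$
g-g^-=(s+\tfrac12)^n-(s-\tfrac12)^n\ge\frac{n\,(s+\frac12)^n}{n+s+\frac12}\ge\frac{K+1}{s}\,(s+\tfrac12)^n .
$$
Since $|g^-|\le(s+\frac12)^n$, the integrand in (\ref{XY}) is at least $X(s+\frac12)^n/s$ there. So the integral over $|x|\ge R$ is at least a positive constant times $(R+\frac32)^n$. The integral over $|x|<R$ is $O((R+\frac12)^n)$. For large $n$ this contradicts (\ref{XY}).
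\end{proof}

\begin{lemma}\label{lV}
$\VV$ contains an ideal.
\end{lemma}

\begin{proof}
Put $Q=G_0G_0^-$. If $p\in Q\PP$, then $W(p,p_n)\in G_0\PP$, so (\ref{lagr}) and Lemma \ref{lpe} give
$$
\int(Tp)\,p_n\,d\mu=\lambda(n)\int p\,p_n\,d\mu .
$$
Let $\pi$ be the characteristic polynomial of $T$ on $\UU/\VV$. By Lemma \ref{lbas}(2) there is an ideal $Q_1\PP$ with $T^j(Q_1\PP)\subset Q\PP$ for $0\le j\le\deg\pi$. For $p\in Q_1\PP$ we obtain
$$
\pi(\lambda(n))\int p\,p_n\,d\mu=\int(\pi(T)p)\,p_n\,d\mu .
$$
For large $n$ the right hand side is zero, since $\pi(T)p\in\VV$, while $\pi(\lambda(n))\ne0$. So $p$ has finitely many nonzero Fourier coefficients. By completeness, $p$ agrees $\mu$-almost everywhere with an element of $\VV$. As the support is infinite, $p\in\VV$.
\end{proof}

\begin{theorem}\label{thmain}
Let $(p_n)_{n\in\sigma}$ be an exceptional orthogonal system of a difference operator, with measure $\mu$. After a real normalization, there are a real rational function $r$ and a constant $t>0$ such that
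$$
\{p_n:n\in\sigma\}=\{rP_n:n\in\NN\setminus F_1\},\qquad
\mu=t\sum_{x=0}^\infty\frac{w(x)}{r(x)^2\,\Omega(x)\Omega(x+1)}\,\delta_x ,
$$
where one of the following holds.
\begin{enumerate}
\item The $P_n$ are the Meixner determinants, $0<a<1$, $c$ and $\F$ are admissible, and $w(x)=a^x\Gamma(x+c+k)/x!$.
\item The $P_n$ are the Charlier determinants, $a>0$, $\prod_{f\in F_1}(n-f)\ge0$ for all $n\in\NN$, and $w(x)=a^x/x!$.
\end{enumerate}
Conversely, in both cases the $rP_n$ form an exceptional orthogonal system for every real rational $r$ with $r\Aa\subset\PP$ and without zeros in $\NN$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lnoh} and \ref{lV}, we can apply Theorem \ref{thstr} with $\WW=\VV$. It gives real parameters and a real $r$ with $Q\PP\subset r\Aa\subset\VV$, where $Q\ne0$ can be taken real. Each $rP_n$ is an eigenpolynomial of $T$ lying in $\VV$. The eigenvalues (\ref{lam}) are now distinct, so each $rP_n$ is a multiple of some $p_m$.

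Suppose that some $p_m$ is not obtained in this way. Then $p_m$ is orthogonal to $r\Aa$, which contains $Q^2p_m$. So $\int(Qp_m)^2d\mu=0$, which is impossible. Hence the two families coincide. The conditions on the parameters follow from Lemma \ref{lnec} and Remark \ref{rch}, since $|a|\le1$ and $a\ne1$ in the Meixner case.

Write $\omega$ also for the measure $\sum_x\omega(x)\delta_x$. By Lemma \ref{lnec} and Theorem \ref{theq}, there is $t>0$ such that
\begin{equation}\label{same}
\int(rp)(ry)\,d\mu=t\int py\,d\omega,\qquad p,y\in\Aa .
\end{equation}
Taking $p=\Theta x^j$ and $y=\Theta$, we see that $(r\Theta)^2\mu$ and $t\Theta^2\omega$ have the same moments. The second measure decays exponentially, so they are equal. Thus $\mu=tr^{-2}\omega+\mu_0$, where $\mu_0$ is the restriction of $\mu$ to the zeros of the polynomial $r\Theta$. By (\ref{same}), every $p_n$ vanishes $\mu_0$-almost everywhere, and completeness gives $\mu_0=0$.

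For the converse, $r$ has no poles in $\NN$ because $r\Theta$ is a polynomial. Multiplication by $r$ is then an isometry of $L^2(\omega)$ onto $L^2(r^{-2}\omega)$, and the $rP_n$ are eigenfunctions of $rD_\F r^{-1}$. Now use Theorem \ref{theq} and Remark \ref{rch}.
\end{proof}

\section{Polynomials which are eigenfunctions of second order differential operators}
In this section and the next, $\D$ and $\D_0$ are the rings of differential operators $\sum_jl_j\partial^j$ with rational and polynomial coefficients. Degree and symbol are defined as before, with $\partial$ in place of $S$ and $\CC[z]$ in place of $\CC[z,z^{-1}]$. Lemma \ref{lbas} remains true. In (1) one uses solutions on a half line. In (2) one applies $L$ to $1,x,x^2,\dots$ in turn, and takes for $q$ a high power of the common denominator. In (3) one writes $\partial$ for $\Delta$. Hence Lemma \ref{lid} also holds.

We now put
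$$
\LL_\F u(x)=\det\begin{pmatrix}
u^{(j)}(x)\\[2pt]
\big[(L_f^\alpha)^{(j)}(x)\big]_{f\in F_1}\\[2pt]
\big[L_f^{\alpha+j}(-x)\big]_{f\in F_2}
\end{pmatrix}_{j=0,\dots,k},\qquad P_n=\LL_\F L_n^\alpha,\qquad \Aa=\LL_\F\PP .
$$
The leading coefficient of $\LL_\F$ is $(-1)^k\Omega$, where $\Omega$ is the minor defined as in Section 3. Since $\partial^j(e^xL_f^\alpha(-x))=e^xL_f^{\alpha+j}(-x)$, the kernel $K_\F$ is spanned by $L_f^\alpha(x)$, $f\in F_1$, and $e^xL_f^\alpha(-x)$, $f\in F_2$. The Wronskian of these functions is $e^{k_2x}\Omega$. In the notation of \cite{Dme}, $P_n=L_{n+u_\F}^{\alpha;\F}$. By \cite[Section 5]{Dme}, $\Omega$ and $P_n$, $n\notin F_1$, have degrees $u_\F+k_1$ and $n+u_\F$, and their leading coefficients do not depend on $\alpha$.

An exceptional differential operator is of \emph{Laguerre type} if the coefficient of $\partial^2$ is a polynomial of degree one.

\begin{theorem}\label{thstrl}
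Let $T$ be of Laguerre type, and let $\WW\subset\PP$ be a $T$-invariant subspace which contains an ideal $q\PP$. After a normalization, there are $\alpha\in\CC$, a pair $\F$ and a rational function $r$ such that
$$
T\,r\LL_\F=r\LL_\F\,D_\alpha,\qquad q\PP\subset r\Aa\subset\WW .
$$
If $T$ is real and $\WW$ is closed under conjugation, then $\alpha$, $r$ and the normalization can be taken real.
\end{theorem}

\begin{proof}
We may assume $T=-x\partial^2+b_1\partial+b_0$. As in Section 3, $T-\gamma$ has weight $0$ for every constant $\gamma$. Hence $\deg b_0\le0$ and $b_1=\beta x+O(1)$ with $\beta\ne0$. Taking $\beta x$ as the new variable and dividing $T$ by $\beta$, we get the symbol $xh(z)$ with $h(z)=z-z^2$.

Define $\HH$ and $L$ as in the proof of Theorem \ref{thstr}. Its first step gives $TL=LT_0$ with $T_0=xh(\partial)+g(\partial)$. Comparing the terms of highest order, $T_0$ has order two and leading coefficient $-x$. So $\deg g\le1$, and $T_0=D_\alpha$ up to an additive constant.

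The other three steps are unchanged, with $\partial$ for $S$ and $\mathcal E=\bigoplus_{z\in\CC}e^{zx}\PP$. Indeed, a nonzero $s(\partial)$ maps $\PP$ onto $\PP$ and has a kernel of dimension $\deg s$ in $\mathcal E$. The zeros of $h$ are $0$ and $1$. On each of $\PP$ and $e^x\PP$, the operator $D_\alpha$ is diagonalizable with simple eigenvalues, with the eigenfunctions listed in Section \ref{sclas}.
\end{proof}

\section{Exceptional Laguerre polynomials}
Recall that $c=\alpha+1$, and put
$$
\Theta=\Omega^2,\qquad w_c(x)=x^{c-1}e^{-x},\qquad \omega=\frac{w_{c+k}}{\Theta},\qquad W(p,y)=py'-yp' .
$$
Division again gives $D_\F$ with $D_\F\LL_\F=\LL_\F D_\alpha$. Comparing the coefficients of $\partial^{k+2}$ and $\partial^{k+1}$, we find
\begin{equation}\label{DFl}
D_\F=-x\partial^2-\Big(c+k-x-2x\frac{\Omega'}{\Omega}\Big)\partial+b=-\omega^{-1}\partial\,x\omega\,\partial+b ,
\end{equation}
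with $b$ rational. The inclusion in the next lemma is in \cite{Dme} for $\alpha\ne-1,-2,\dots$, and the identity is close to the contour orthogonality of \cite{DP}.

\begin{lemma}\label{lnorml}
For all $\alpha\in\CC$ we have $\Theta\PP\subset\Aa$. The coefficients $e_m(g)$ defined by (\ref{em}) are polynomials in $c$, and for $c>0$
\begin{equation}\label{keyl}
e_m(g)\,h_m(c)=\int_0^\infty g\,P_m\,w_{c+k}\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi_i\in e^{z_ix}\PP$ be the above basis of $K_\F$. The function $u=\sum_i\gamma_i\phi_i$ solves $\LL_\F u=\Theta g$ if $\sum_i\gamma_i'\phi_i^{(j-1)}=(-1)^k\delta_{jk}\Omega g$ for $1\le j\le k$. By Cramer's rule $\gamma_i'\in e^{-z_ix}\PP$, so we can take $u\in\PP$. The $e_m(g)$ are polynomials in $c$ because the leading coefficients of the $P_m$ are constant.

Let $\LL^\dagger=w_c^{-1}\LL_\F^t\,w_{c+k}\in\D_0$, where $(l\partial^j)^t=(-\partial)^jl$. For $c>0$, integration by parts gives the analogue of (\ref{adj}), since the boundary terms at $0$ are $O(x^c)$. By (\ref{DFl}), $N=\LL^\dagger\Theta^{-1}\LL_\F$ commutes with $D_\alpha$, as in Lemma \ref{lnorm}.

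If an operator in $\D$ with leading term $v\partial^j$ commutes with $D_\alpha$, then $2xv'=jv$. So $j$ is even and $v$ is a constant multiple of $x^{j/2}$. By induction the operator is a polynomial in $D_\alpha$. Now $N$ has leading term $(-x)^k\partial^{2k}$ and annihilates $K_\F$. Hence $N=\p(D_\alpha)$, and (\ref{keyl}) follows as in Lemma \ref{lnorm}.
\end{proof}

The proof of Lemma \ref{lnec} used only (\ref{em}) and the symmetry (\ref{sym}), which now follows from (\ref{keyl}). So that lemma holds for the Laguerre determinants, with $\tilde H_n=h_n(c)$.

\begin{theorem}\label{theql}
Let $\alpha\in\RR$. The following conditions are equivalent.
\begin{enumerate}
\item $\alpha+1$ and $\F$ are admissible.
\item $\alpha+k>-1$ and $\Omega$ has no zeros in $[0,\infty)$.
\item The $P_n$ are orthogonal with respect to some positive measure with finite moments and infinite support.
\end{enumerate}
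In that case the $P_n$ form an orthogonal basis of $L^2((0,\infty),\omega\,dx)$, with squared norms $h_n(\alpha+1)$.
\end{theorem}

For $\alpha\ne-1,-2,\dots$, the equivalence of (1) and (2) is due to \cite{Dme,DP}. For negative integers see \cite{Dnew}.

\begin{proof}
We have just seen that (3) $\Rightarrow$ (1).

(1) $\Rightarrow$ (2). By Lemma \ref{ladm}, $c+k>0$, and (\ref{keyl}) extends to our $c$ by analyticity. With $w=w_{c+k}$ and $\langle P_n,P_m\rangle=h_n(c)\delta_{nm}$, we obtain as in (\ref{cs})
$$
\Big(\int_0^\infty gpw\,dx\Big)^2\le\langle p,p\rangle\int_0^\infty\Omega^2g^2w\,dx
$$
for real $p\in\Aa$ and, by density, for all real $g\in L^2((1+\Omega^2)w)$. Taking $g=p/(\Omega^2+\epsilon)$ gives $\int p^2w/(\Omega^2+\epsilon)\,dx\le\langle p,p\rangle$. Letting $\epsilon\to0$, we see that $p/\Omega$ has no pole in $(0,\infty)$.

Applying $\Omega^{-1}\LL_\F$ to $1,x,x^2,\dots$, we deduce that its coefficients have no poles there. For $k\ge1$ the coefficient of $\partial^{k-1}$ is $(-1)^{k-1}(\Omega'/\Omega+k_2)$. So $\Omega$ has no zeros in $(0,\infty)$.

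For $c>0$, an entire eigenfunction $\phi$ of $D_\alpha$ with eigenvalue $\lambda$ satisfies $\phi^{(j)}(0)=\phi(0)(-\lambda)_j/(c)_j$. As before, this gives $\Omega(0)=\gamma Z_\F(c)$ with a constant $\gamma\ne0$, and $\Omega(0)\ne0$ by Lemma \ref{ladm}.

(2) $\Rightarrow$ (3). By (\ref{DFl}), $(n-m)P_nP_m\omega=(x\omega W(P_n,P_m))'$. The function $x\omega W(P_n,P_m)$ vanishes at $0$ and at $\infty$.

The norms and the completeness follow from Lemma \ref{lnorml} as in the last paragraph of the proof of Theorem \ref{theq}.
\end{proof}

\begin{theorem}\label{thmainl}
Let $(p_n)_{n\in\sigma}$ be an exceptional orthogonal system of an operator of Laguerre type, with measure $\mu$. After a real normalization, there are $\alpha\in\RR$, a pair $\F$, a real rational function $r$ and $t>0$ such that $\alpha+1$ and $\F$ are admissible and
$$
\{p_n:n\in\sigma\}=\{r\,L_n^{\alpha;\F}:n\in\sigma_\F\},\qquad
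d\mu=t\,\frac{x^{\alpha+k}e^{-x}}{r(x)^2\,\Omega(x)^2}\,dx\quad\text{on }(0,\infty).
$$
Conversely, admissible $\alpha+1$ and $\F$ give an exceptional orthogonal system for every real rational $r\neq0$ such that $r\Aa\subset\PP$ and this measure is finite.
\end{theorem}

\begin{proof}
Write $T=-x\partial^2+b_1\partial+b_0$. Identity (\ref{lagr}) becomes
$$
p\,Ty-y\,Tp=-xW(p,y)'+b_1W(p,y).
$$
Take an ideal $q\PP\subset\UU$ with $qb_1\in\PP$, and choose $y_0,y_1\in q\PP$ as in the proof of Lemma \ref{lpe}. Put $G_0=W(y_0,y_1)$, a nonzero multiple of $q^2$. Since $W(y_0,gy_1)-W(y_1,gy_0)=2gG_0$, we get
$$
\int(-xG'+b_1G)\,d\mu=0,\qquad G\in G_0\PP .
$$
The proof of Lemma \ref{lV}, with $Q=G_0^2$, now shows that the span $\VV$ of the $p_n$ contains an ideal. The rest is the proof of Theorem \ref{thmain}, with Theorems \ref{thstrl} and \ref{theql} in place of Theorems \ref{thstr} and \ref{theq}.
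\end{proof}

The factor $r$ may have poles. For instance, $\alpha+1=6$ and $\F=(\emptyset,\{1,4\})$ are admissible, and $L_1^5(6)=L_4^5(6)=0$. By the differential equation, the last two rows of the determinant are proportional at $x=-6$. So all the $P_n$ vanish there, and $r=1/(x+6)$ is allowed.

\section{Appendix}
We prove here the remaining case of Theorem \ref{thboch}. For the Hahn type, the map $L\mapsto TL-LT_0$ may raise degrees, and we work with weights instead.

\begin{theorem}\label{thhahn}
Let $T$ be an exceptional difference operator with $A_2=C_2=1$. Then there are a Hahn operator $T_0$ and a nonzero $L\in\D_0$ such that $TL=LT_0$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lid} and \ref{lbas}(2), there is a polynomial $q_0\ne0$ with $T^iq_0\in\D_0$ for all $i\ge0$. We proceed in four steps.

\medskip\noindent\textit{First step. The choice of $T_0$.}
For $\xi\in\CC$, let $v_\xi(A)$ be the number of zeros minus the number of poles of $A$ in $\xi+\ZZ$, with multiplicities. The coefficient of $S^i$ in $T^iq_0$ is $A(x)\cdots A(x+i-1)q_0(x+i)$. It is a polynomial, so $i\,v_\xi(A)+v_\xi(q_0)\ge0$ for all $i$, and $v_\xi(A)\ge0$. The sum of these numbers over all classes is $\deg A=2$. Hence there is a monic quadratic polynomial $A_0$ with $v_\xi(A_0)=v_\xi(A)$ for all $\xi$.

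The coefficients of $x$ in $A$ and $A_0$ differ by an integer. Moving a zero of $A_0$ by an integer, we get $\deg(A-A_0)\le0$. Define $C_0$ in the same way, and put $T_0=A_0\Delta-C_0\nabla+E(\infty)$. Then $T$ and $T_0$ have the same polynomial (\ref{lam}). Adding a constant to both, we may assume $\lambda(n)=(n+\theta)^2$.

Choose one $\xi$ in each class which contains a zero of $A_0C_0$. Take an integer $R\ge1$ such that all zeros and poles of $A,B,C,A_0,C_0,q_0$ in these classes have the form $\xi+s$ with $|s|<R$. Put
$$
q=q_0\prod_\xi\prod_{|s|<R}(x-\xi-s)^2 .
$$
Let $\MM\subset\D_0$ be the span of the operators $T^iqM$, where $i\ge0$ and $M$ belongs to the algebra generated by $1$, $x$ and $T_0$. Its elements map $\PP$ into $\UU$. It is closed under left multiplication by $T$, and under right multiplication by $x$ and $T_0$.

\medskip\noindent\textit{Second step. Every nonzero $L\in\MM$ has weight at least $-4R$.}
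Fix one of the chosen $\xi$, and put $v=v_\xi(A)\le2$. Let $\OO$ be the ring of rational functions of a variable $\epsilon$ which are regular at $0$. For a rational function $g$ write $g[s]=g(\xi+s+\epsilon)$. To $L=\sum_jl_jS^j$ attach the banded matrix $L(s,t)=l_{t-s}[s]$, $s,t\in\ZZ$. Products of operators correspond to products of matrices. We first show that
\begin{equation}\label{div}
T^i(s,t)\in\epsilon^v\OO,\qquad s\le-R,\quad t\ge R .
\end{equation}

Let $\Lambda$ be the $\OO$-module spanned by the columns of all the matrices of $T^iq_0$, $i\ge0$. It is $T$-invariant, and its vectors have entries in $\OO$. It contains $q_0[y]\mathbf e_y$ for every coordinate vector $\mathbf e_y$, and hence $\mathbf e_y$ itself for $|y|\ge R$.

For a finite interval $J\subset\ZZ$, let $T_J$ be the principal submatrix of $T$ and $\chi_J$ its characteristic polynomial. If $J\supset[-R,R]$, the coordinate projection onto $J$ maps $\Lambda$ into itself. Its image is a free $\OO$-module of rank $|J|$ which is invariant under $T_J$, so $\chi_J\in\OO[z]$. The same is true if $J$ does not meet $(-R,R)$, for then $T_J$ has entries in $\OO$.

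Given $i,s,t$, take $J=[s',t']\supset[s,t]$ so large that $T^i(s,t)=T_J^i(s,t)$. Cramer's rule for a tridiagonal matrix gives
$$
(z-T_J)^{-1}(s,t)=A[s]\cdots A[t-1]\;\frac{\chi_{[s',s-1]}(z)\,\chi_{[t+1,t']}(z)}{\chi_J(z)} .
$$
The product of the $A[y]$ has order $v$ in $\epsilon$, and the three polynomials are monic with coefficients in $\OO$. Expanding at $z=\infty$ proves (\ref{div}).

Next let $L=T^iqM$, so that $L(s,t)=\sum_yT^i(s,y)\,q[y]\,M(y,t)$. For $s\le-R$ and $t\ge R$, every term lies in $\epsilon^v\OO$. Indeed, $T^i(s,y)q_0[y]$ and $M(y,t)$ are always in $\OO$, and the factor $\epsilon^v$ arises as follows.
\begin{itemize}
\item If $y\ge R$, it comes from (\ref{div}).
\item If $|y|<R$, it comes from $(q/q_0)[y]$.
\item If $y\le-R$, then $M(y,t)\in A_0[y]\cdots A_0[t-1]\,\OO=\epsilon^v\OO$. This is because every path from $y$ to $t$ in a product of the matrices of $x$ and $T_0$ contains each of the steps $y\to y+1,\dots,t-1\to t$.
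\end{itemize}

So, for any $L=\sum_jl_jS^j\in\MM$ and $j>0$, the polynomial $l_j$ vanishes to order at least $v$ at $\xi+s$ for $R-j\le s\le-R$. We sum over the classes, and argue in the same way with $C$ for $j<0$. This gives
$$
l_j\ne0\quad\Longrightarrow\quad\deg l_j\ge2|j|-4R .
$$
If $L\neq0$ has order $k$, one of its shifts satisfies $|j|\ge k/2$, so $\deg L\ge k-4R$. By Lemma \ref{lbas}(3), its weight is at least $-4R$.

\medskip\noindent\textit{Third step. For each $L\in\MM$ there is $d$ such that, for all large $n$,}
\begin{equation}\label{band}
Lt_n=\sum_{|i|\le d}\gamma_i(n)\,p_{n+i} .
\end{equation}
Here the $t_n$ are the monic eigenpolynomials of $T_0$. Define commuting linear maps of $\MM$ by
$$
\delta L=TL-LT_0,\qquad \Phi_jL=(\delta-j^2)^2L-4j^2LT_0,\quad j\in\ZZ .
$$
Since $\lambda(n)=(n+\theta)^2$, we have
\begin{equation}\label{Phi}
(\Phi_jL)\,t_n=(T-\lambda(n+j))\,(T-\lambda(n-j))\,Lt_n .
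\end{equation}
If $L$ has weight at most $j$, then $\deg Lt_n\le n+j$, and (\ref{Phi}) has degree less than $n+j$. So $\Phi_jL$ is zero or has weight at most $j-1$.

Let $d\ge4R$ be at least the weight of $L$. The second step gives $\Phi_{-d}\cdots\Phi_{d}L=0$. By (\ref{Phi}), $Lt_n$ is a sum of generalized eigenvectors of $T$ in $\UU$ with eigenvalues $\lambda(n+i)$, $|i|\le d$. A generalized eigenvector of degree $e$ has eigenvalue $\lambda(e)$. For large $n$, the equality $\lambda(e)=\lambda(n+i)$ forces $e=n+i$. So these generalized eigenspaces are the lines $\CC p_{n+i}$, and (\ref{band}) follows.

\medskip\noindent\textit{Fourth step. The intertwining operator.}
Let $j\ge0$ be minimal such that, for some $L\in\MM$, $\gamma_j(n)$ or $\gamma_{-j}(n)$ is nonzero for infinitely many $n$. It exists because $q\in\MM$. Fix such an $L$. By (\ref{ttrr}), the $i$-th coefficient (\ref{band}) of $Lx\in\MM$ is
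\begin{equation}\label{Lx}
\gamma_{i-1}(n+1)+b_n\gamma_i(n)+c_n\gamma_{i+1}(n-1).
\end{equation}
By minimality, it vanishes for $|i|<j$ and large $n$.

If $j\ge2$, take $i=\pm(j-1)$. As $c_n\ne0$, we get $\gamma_{\pm j}(n)=0$ for large $n$, a contradiction.

If $j=1$, use (\ref{Lx}) with $i=0$, for both $L$ and $\delta L$. The coefficients of $\delta L$ are $(\lambda(n+i)-\lambda(n))\gamma_i(n)$. So for large $n$
\begin{align*}
\gamma_{-1}(n+1)+c_n\gamma_1(n-1)&=0,\\
(\lambda(n)-\lambda(n+1))\,\gamma_{-1}(n+1)+(\lambda(n)-\lambda(n-1))\,c_n\gamma_1(n-1)&=0 .
\end{align*}
Since $\lambda(n+1)\ne\lambda(n-1)$, we again get $\gamma_{\pm1}(n)=0$ for large $n$, a contradiction.

Hence $j=0$. Put $L'=\Phi_1\cdots\Phi_dL$. By (\ref{band}) and (\ref{Phi}), for large $n$
$$
L't_n=\gamma_0(n)\prod_{0<|i|\le d}(\lambda(n)-\lambda(n+i))\;p_n .
$$
Thus $L'\ne0$, and $TL'-L'T_0$ annihilates $t_n$ for all large $n$. By Lemma \ref{lbas}(1), $TL'=L'T_0$.
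\end{proof}

\noindent\textit{Mathematics Subject Classification}: 42C05, 33C45, 33C47, 39A70.

\noindent\textit{Key words and phrases}: Exceptional orthogonal polynomials. Bochner's theorem. Darboux transforms. Difference operators. Meixner polynomials. Hahn polynomials. Laguerre polynomials.

\end{document}
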